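\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Rc{{\mathrm{Rc}}}
\def\id{\mathrm{Id}}

\begin{document}

\title[Pinched Einstein four-manifolds]{A short proof of the Cao--Tran pinching theorem for Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of X. Cao and H. Tran on positive Einstein four-manifolds with pinched sectional curvature. Both of their conditions are handled by one integral estimate for a single half of the Weyl tensor, obtained by solving a linear equation and applying the Gauss--Bonnet formula. The proof needs no lower bound on the sectional curvature and no eigenvalue estimate for the Laplacian. It also avoids Hitchin's classification of self-dual Einstein manifolds.
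\end{abstract}
\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric with $\Rc=\lambda g$ for a constant $\lambda$. A long-standing conjecture predicts that a complete Einstein four-manifold with $\lambda>0$ and sectional curvature $K\geq 0$ is covered by $\mathbb S^4$, $\mathbb{CP}^2$ or $\mathbb S^2\times\mathbb S^2$, with its symmetric metric.

M. Berger \cite{berger} settled the $1/4$-pinched case, and D. Yang \cite{yang} and E. Costa \cite{costa} relaxed the pinching. M. Gursky and C. LeBrun \cite{gl} settled the case of positive intersection form. Recent preprints treat $K>0$, under topological restrictions \cite{cheng, gm} and in general \cite{openai}. Our concern is the following theorem of X. Cao and H. Tran \cite[Theorem 1.1]{ct18}.

\begin{theorem}\label{main}
Let $(M,g)$ be a complete connected four-manifold with $\Rc=g$. Suppose that one of the following holds on all of $M$.
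\begin{itemize}
\item[(a)] $K\leq \frac{14-\sqrt{19}}{12}$.
\item[(b)] $2K(e_1,e_2)+K(e_1,e_3)\geq \frac{\sqrt{19}-3}{4}$ whenever $\{e_i\}_{i=1}^4$ is an orthonormal basis with $K(e_1,e_2)\geq K(e_1,e_3)$.
\end{itemize}
Then, up to scale, $(M,g)$ is the round $\mathbb S^4$, the round $\mathbb{RP}^4$, or $\mathbb{CP}^2$ with the Fubini--Study metric.
\end{theorem}

\begin{remark}
We use (b) for only one basis at each point, in the form $a_3-a_2\leq\frac{7-\sqrt{19}}{4}$, where $a_1\leq a_2\leq a_3$ are the sectional curvatures in Berger's normal form. So we also recover the stronger statement \cite[Theorem 4.2]{ct18}.
\end{remark}

The proof in \cite{ct18} has three stages. A maximum principle for $K$ and several constrained optimizations bound $|W^+|+|W^-|$. Next, the Poincar\'e inequality and Lichnerowicz's eigenvalue estimate, applied to a regularization of $|W^+|^{1/3}-t|W^-|^{1/3}$, show that $W^+$ or $W^-$ vanishes. Finally, the manifold is identified by Hitchin's theorem \cite[Theorem 13.30]{besse}, whose proofs rely on twistor spaces or on index theory and group actions. The shortest earlier route that we know is in the later paper \cite{ct22} of the same authors, which treats $K\leq\frac56$; see also Q. Cui and L. Sun \cite{cs}. It removes the first stage and keeps the other two. The proof below uses none of the three, although it does not reach the constant $\frac56$.

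The idea is as follows. Normalize so that $\Rc=3g$, and let $W$ be either half of the Weyl tensor. We show that
\[
W\not\equiv0,\quad f\geq 0,\quad 3\det W\leq f|W|^2
\qquad\Longrightarrow\qquad \int_M f^2\,dv\geq \mathrm{Vol}(M).
\]
Each pinching condition supplies such functions $f^\pm$ for $W^\pm$ with $f^++f^-<\sqrt2$, so one half vanishes. The Gauss--Bonnet and signature formulas then leave only signature $0$, which gives the sphere, and signature $\pm1$, which is an equality case of the same estimate and gives $\mathbb{CP}^2$.

For $f=|W|/\sqrt6$, the estimate and its equality case are the gap theorem of Gursky and LeBrun \cite[Theorem 1]{gl}, \cite{gursky}. The idea of treating $|W|^{1/3}$ as a subsolution for a modified conformal Laplacian is theirs. They proceed by smoothing, real analyticity, and the fact that Einstein metrics minimize the Yamabe functional. What we add is the freedom to choose $f$, and a comparison with the solution of a linear equation that replaces those three tools.

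Section \ref{prelim} lists the standard formulas that we quote. Section \ref{estimates} proves the algebraic and integral estimates, and Section \ref{classify} deduces Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

From now until the proof of Theorem \ref{main}, $(M,g)$ is a closed, connected, oriented four-manifold of volume $V$ with
\[\Rc=3g,\]
so that its scalar curvature is $S=12$. Our Laplacian is $\Delta=\operatorname{tr}\nabla^2$.

\subsection{Curvature decomposition}
The curvature operator preserves the splitting $\wedge^2=\wedge^+\oplus\wedge^-$ and equals $\id+W^\pm$ on $\wedge^\pm$. Here $W^\pm$ is symmetric and traceless. We write $\lambda_1^\pm\leq\lambda_2^\pm\leq\lambda_3^\pm$ for its eigenvalues and put
\[|W^\pm|^2=\sum_i(\lambda_i^\pm)^2,\qquad \gamma^\pm=\lambda_3^\pm-\lambda_2^\pm .\]
The functions $\lambda_3^\pm$, $\gamma^\pm$ and $|W^\pm|$ are nonnegative and Lipschitz.

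Since $SO(4)$ maps onto $SO(\wedge^+)\times SO(\wedge^-)$, each tangent space has an orthonormal basis $\{e_i\}$ such that the $\wedge^\pm$ component of $e_1\wedge e_{i+1}$ is an eigenvector for $\lambda_i^\pm$. This is Berger's normal form \cite{berger}, and in it
\begin{equation}\label{frame}
a_i:=K(e_1,e_{i+1})=1+\tfrac12(\lambda_i^++\lambda_i^-),\qquad a_1+a_2+a_3=3 .
\end{equation}

Two consequences of the second Bianchi identity are Derdzi\'nski's Weitzenb\"ock formula \cite{derd}, \cite[16.73]{besse} and the refined Kato inequality \cite{gl, yang}. For $W=W^\pm$ they read
\begin{align}
\tfrac12\Delta|W|^2&=|\nabla W|^2+6|W|^2-18\det W,\label{weitz}\\
|\nabla W|^2&\geq\tfrac53\,\big|\nabla|W|\big|^2\qquad\text{where }W\neq0.\label{kato}
\end{align}

We also need the Gauss--Bonnet and signature formulas \cite{besse}. For an arbitrary metric on $M$, with traceless Ricci tensor $E$,
\begin{align}
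8\pi^2\chi&=\int_M\Big(|W^+|^2+|W^-|^2+\frac{S^2}{24}-\frac{|E|^2}{2}\Big)dv,\label{gb}\\
12\pi^2\tau&=\int_M\big(|W^+|^2-|W^-|^2\big)dv.\label{sig}
\end{align}

\subsection{Examples}\label{examples}
The unit sphere has $W^\pm=0$. The Fubini--Study metric with $\Rc=3g$ has $W^-=0$, and its $W^+$ is parallel with eigenvalues $(-1,-1,2)$. By Cartan's theorem, a complete simply connected manifold with parallel curvature is determined by its curvature tensor at one point. Hence these properties characterize the two spaces among simply connected $M$.

\section{Estimates}\label{estimates}

In this section $W$ is either $W^+$ or $W^-$, and we drop the superscripts.

\subsection{Algebraic Estimates}
The first inequality below also appears in \cite[Section 2]{ct22}.

\begin{lemma}\label{alg}
At every point,
\begin{align}
3\det W&\leq\tfrac12\lambda_3|W|^2, & 3\det W&\leq\tfrac7{20}\gamma|W|^2,\label{alg1}\\
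\det W&\leq\tfrac14\lambda_3^3, & \det W&\leq\tfrac1{6\sqrt3}\gamma^3.\label{alg2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\det W>0$. The eigenvalues are then $(-t,-s,s+t)$ with $t\geq s>0$, so that
\[\det W=st(s+t),\qquad |W|^2=2(s^2+st+t^2),\qquad \gamma=2s+t.\]
The first three inequalities follow from the identities
\begin{align*}
\lambda_3|W|^2-6\det W&=2(s+t)(t-s)^2,\\
7\gamma|W|^2-60\det W&=6s(2s-t)^2+2(2s+7t)(t-s)^2,\\
\lambda_3^3-4\det W&=(s+t)(t-s)^2.
\end{align*}
For the last, $4\det W=t(\gamma^2-t^2)$, which for fixed $\gamma$ is largest at $t=\gamma/\sqrt3$.
\end{proof}

\subsection{Differential Estimates}
The next proposition is the main step.

\begin{prop}\label{key}
Suppose that $W\not\equiv0$, and let $f\geq0$ be a Lipschitz function with $3\det W\leq f|W|^2$. Then
\[\int_M f^2\,dv\geq V.\]
\end{prop}

\begin{proof}
Put $L=1-\frac12\Delta$ and $u=|W|^{1/3}$. Where $u>0$, the chain rule, \eqref{weitz} and \eqref{kato} give
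\[
3\,\frac{\Delta u}{u}=\frac{\frac12\Delta|W|^2-\frac53\big|\nabla|W|\big|^2}{|W|^2}\geq 6-6f,
\qquad\text{that is,}\qquad Lu\leq fu .
\]
The operator $L$ is positive and $fu$ is H\"older continuous, so the linear equation
\[L\varphi=fu\]
has a solution $\varphi\in C^2(M)$. At a minimum of $\varphi$ we have $\varphi\geq L\varphi\geq0$, so $\varphi\geq0$ on $M$. In fact $\varphi\geq u$. Otherwise $u-\varphi$ has a positive maximum. At that point $u>0$, so $u$ is smooth nearby, and $0<u-\varphi\leq L(u-\varphi)\leq0$, which is absurd. In particular $\varphi\not\equiv0$, and the strong maximum principle gives $\varphi>0$. Therefore
\begin{equation}\label{compare}
0\leq\frac{L\varphi}{\varphi}=f\,\frac u\varphi\leq f .
\end{equation}

The metric $\hat g=\varphi^2g$ has scalar curvature $\hat S=12\varphi^{-3}L\varphi$ and volume form $d\hat v=\varphi^4dv$. Compare \eqref{gb} for $\hat g$ and for $g$; the formula holds for $C^2$ conformal factors by approximation. The Weyl terms are conformally invariant and cancel. Dividing what remains by $6$ and using \eqref{compare}, we get
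\begin{equation}\label{chain}
V+\frac1{12}\int_M|\hat E|_{\hat g}^2\,d\hat v=\int_M\Big(\frac{L\varphi}{\varphi}\Big)^2dv\leq\int_Mf^2\,dv .
\end{equation}
This proves the proposition.
\end{proof}

The same argument yields the equality case of the Gursky--LeBrun theorem.

\begin{coro}\label{equality}
If $\int_M|W|^2dv=6V$, then $W$ is parallel with eigenvalues $(-1,-1,2)$.
\end{coro}

\begin{proof}
Since $W$ is traceless, $\lambda_3^2\leq\frac23|W|^2$. So by \eqref{alg1} we may take $f=|W|/\sqrt6=u^3/\sqrt6$ above. Then $\int_Mf^2dv=V$, and \eqref{compare} and \eqref{chain} force $\hat E=0$ and $\varphi=u$ on $\{u>0\}$. On this set $\hat g$ is a smooth Einstein metric, so its scalar curvature $\hat S=2\sqrt6\,u$ is locally constant. As $u$ is continuous and $M$ is connected, $u$ is constant. Thus $|W|^2=6$ and $f=1$, whence $\det W\leq2$.

Now \eqref{weitz} reads $0=|\nabla W|^2+18(2-\det W)$. So $\nabla W=0$ and $\det W=2$, and the characteristic polynomial of $W$ is $x^3-3x-2=(x+1)^2(x-2)$.
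\end{proof}

\section{Classification}\label{classify}

We first prove the result in terms of the eigenvalues of $W^\pm$.

\begin{theorem}\label{weyl}
Let $(M,g)$ be a closed, simply connected, oriented four-manifold with $\Rc=3g$. Suppose that one of the following holds on all of $M$:
\[
\mathrm{(A)}\quad\lambda_3^++\lambda_3^-<2\sqrt2,
\qquad\qquad
\mathrm{(B)}\quad\gamma^++\gamma^-\leq3.962 .
\]
Then $(M,g)$ is the round $\mathbb S^4$ or the Fubini--Study $\mathbb{CP}^2$.
\end{theorem}

\begin{proof}
\textbf{Step 1: one half of the Weyl tensor vanishes.}
Put $f^\pm=\frac12\lambda_3^\pm$ in case (A) and $f^\pm=\frac7{20}\gamma^\pm$ in case (B). In both cases $f^\pm\geq0$ and $f^++f^-<\sqrt2$. If neither $W^+$ nor $W^-$ vanished identically, then \eqref{alg1} and Proposition \ref{key} would give
\[
2V\leq\int_M\big((f^+)^2+(f^-)^2\big)dv\leq\int_M(f^++f^-)^2dv<2V .
\]
So, reversing the orientation if necessary, $W^-\equiv0$.

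\textbf{Step 2: identifying the metric.}
On $\wedge^-$ the Hodge Laplacian is $\nabla^*\nabla-2W^-+\frac S3=\nabla^*\nabla+4$, so $b_-=0$. Since also $b_1=0$, we have $\chi=2+\tau$. Then \eqref{gb} and \eqref{sig} become
\begin{equation}\label{count}
\int_M|W^+|^2dv=12\pi^2\tau,\qquad 6V=4\pi^2(4-\tau).
\end{equation}
By \eqref{alg2}, $\det W^+<6$ everywhere. Indeed $(2\sqrt2)^3<24$ in case (A), and $3.962^3<62.2<36\sqrt3$ in case (B). Integrating \eqref{weitz} therefore gives
\[\int_M|W^+|^2dv\leq3\int_M\det W^+dv<18V.\]
By \eqref{count} this says $0\leq\tau<4-\tau$, so $\tau$ is $0$ or $1$.

If $\tau=0$, then $W^+\equiv0$. If $\tau=1$, then $\int_M|W^+|^2dv=6V$ by \eqref{count}, and Corollary \ref{equality} applies. By Section \ref{examples}, $(M,g)$ is $\mathbb S^4$ in the first case and $\mathbb{CP}^2$ in the second.
\end{proof}

\begin{remark}
The relations \eqref{count} are classical; compare the proof of \cite[Lemma 2]{gl}. A reader willing to quote Hitchin's theorem, as \cite{ct18, ct22} do, can stop after Step 1 and omit \eqref{alg2} and Corollary \ref{equality}.
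\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to the universal cover, which is closed by Myers' theorem, and orient it. Replace $g$ by $g/3$. Then $\Rc=3g$ and all sectional curvatures are multiplied by $3$. Note that $\sqrt{19}>4.3588$.

Under (a), formula \eqref{frame} gives
\[\lambda_3^++\lambda_3^-=2a_3-2\leq\frac{10-\sqrt{19}}2<2.821<2\sqrt2 .\]
Under (b), the reordered Berger basis $(e_1,e_3,e_2,e_4)$ gives $2a_2+a_1\geq\frac34(\sqrt{19}-3)$. By \eqref{frame},
\[\gamma^++\gamma^-=2(a_3-a_2)=6-2(2a_2+a_1)\leq\tfrac32\big(7-\sqrt{19}\big)<3.962 .\]
In either case Theorem \ref{weyl} shows that the universal cover is $\mathbb S^4$ or $\mathbb{CP}^2$.

It remains to list the quotients. A self-map of $\mathbb{CP}^2$ acting on $H^2$ by $k$ has Lefschetz number $1+k+k^2\neq0$, so no nontrivial group acts freely on $\mathbb{CP}^2$. A finite group acting freely on $\mathbb S^4$ has order dividing $\chi(\mathbb S^4)=2$, and the only free isometric involution is the antipodal map, whose quotient is $\mathbb{RP}^4$.
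\end{proof}

\begin{remark}
When imposed on every basis, (b) implies (a). Given orthonormal $e_1,e_4$, rotate $e_2,e_3$ until $K(e_1,e_2)=K(e_1,e_3)$. With $\Rc=g$, both equal $\frac12(1-K(e_1,e_4))$, so (b) gives $K(e_1,e_4)\leq\frac{9-\sqrt{19}}{6}<0.78$. Thus the estimates involving $\gamma$ are needed only for the stronger form of (b), the bound on $a_3-a_2$.
\end{remark}

\end{document}
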